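\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the endpoint continuity of the one-dimensional centered maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Gonz\'alez-Riquelme's theorem that $f\mapsto (Mf)'$ is continuous from $W^{1,1}(\R)$ to $L^1(\R)$, where $M$ is the centered Hardy--Littlewood maximal operator. Kurka's inequality $\|(Mf)'\|_1\le C\|f'\|_1$ is not assumed. It is proved along the way, with $C=5$.
\end{abstract}

\maketitle

\section{Introduction}

The centered Hardy--Littlewood maximal function of $f\in L^1_{\rm loc}(\R^d)$ is
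\[
Mf(x):=\sup_{r>0}\frac{1}{|B(x,r)|}\int_{B(x,r)}|f|.
\]
Allowing every ball that contains $x$ gives the uncentered function $\widetilde Mf(x)$. Kinnunen \cite{Kin} showed that $M$ is bounded on $W^{1,p}(\R^d)$ for $p>1$, and Haj\l asz and Onninen \cite{HO} asked whether the gradient bound survives at $p=1$. In dimension one, Tanaka \cite{Tan} proved that it does for $\widetilde M$, and Aldaz and P\'erez L\'azaro \cite{AP} found the sharp constant. The centered case was settled by Kurka \cite{Kur}, through a long and delicate argument that gives the constant $240004$. Whether the constant $1$ is admissible remains open; see \cite{CW}.

Since $f\mapsto\nabla Mf$ is not sublinear, its continuity is a separate question. Luiro \cite{Lui} established it for $p>1$. For $p=d=1$, Carneiro, Madrid and Pierce \cite{CMP} proved continuity for $\widetilde M$ and asked about $M$. Their question was answered by Gonz\'alez-Riquelme \cite{GR}. His proof approximates $f'$ by a step function and splits $M$ into a local and a global operator along the jumps of that function. It treats the two operators by different methods, and needs further estimates near the jumps and, from \cite{BM}, near infinity. Its main input is a local form of Kurka's inequality. Recently Long \cite{Long}, extending the planar bound of OpenAI \cite{OAI}, obtained both the endpoint bound and continuity for $d\ge2$. There, continuity is derived from the endpoint estimates by means of spatial localization, uniform integrability and a condition on the tails.

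The purpose of this note is to prove the one-dimensional theorem, boundedness included, from textbook facts alone.

\begin{theorem}\label{main}
If $f\in W^{1,1}(\R)$, then $Mf$ is locally absolutely continuous and $\|(Mf)'\|_1\le5\|f'\|_1$. Moreover, the map
\[
f\mapsto(Mf)'
\]
is continuous from $W^{1,1}(\R)$ to $L^1(\R)$.
\end{theorem}

The proof has two steps. Section \ref{sec:trunc} proves the local form of Kurka's inequality by counting components of superlevel sets. We let the largest admissible radius grow dyadically, and examine each component \emph{at the first scale at which it appears}. At that scale the optimal radii at its two endpoints are comparable, and this forces a valley in the graph of $f$. The valleys are then summed by a geometric series. Section \ref{sec:proof} deduces continuity using one exceptional open set, which handles concentration and the tails together. On the intervals of this set the local inequality applies, and every other optimal interval is controlled by a fixed integrable function. No piecewise affine approximation is used, and no constrained operator has to be shown to converge. A reader who is willing to quote \cite[Remark 6.4]{Kur} can skip Section \ref{sec:trunc}.

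Several ideas come from earlier work. The derivative formula and the stability of optimal radii are due to Luiro \cite{Lui}. Inequality \eqref{slope} is an infinitesimal form of \cite[Lemma 2.1]{Kur}. The plan of charging peaks of $Mf$ to valleys of $f$, scale by scale, is also Kurka's, and our Lemma \ref{valleys} takes the place of his key lemma \cite[Lemma 3.1]{Kur}. Estimating the variation of a maximal function one level at a time follows Weigt \cite{Wei}. The comparison of $M$ with a local operator on the set where the two agree is used in \cite{GR}, and the route through uniform integrability appears in \cite{Long}. What we believe to be new is the counting argument at the first scale, together with the reduction of the continuity proof to the single set \eqref{omega}.

\section{Preliminaries}

Functions in $W^{1,1}(\R)$ are identified with their absolutely continuous representatives, so that $\|f\|_\infty\le\|f'\|_1$. Derivatives of maximal functions are understood pointwise. We check at the very end that $(Mf)'$ is also the weak derivative.

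If $f_j\to f$ in $W^{1,1}(\R)$, then $|f_j|\to|f|$ in $W^{1,1}(\R)$, as noted in \cite[Lemma 14]{CMP}. Indeed,
\[
\big\||f_j|'-|f|'\big\|_1\le\|f_j'-f'\|_1+\int_\R|\operatorname{sgn}f_j-\operatorname{sgn}f|\,|f'|,
\]
and the integral tends to $0$ by dominated convergence, because $f'=0$ a.e.\ on $\{f=0\}$. Since also $\||f|'\|_1=\|f'\|_1$, \emph{we assume from now on that $f$ and $f_j$ are nonnegative elements of $W^{1,1}(\R)$}.

We shall use two standard facts. First, for $g\in L^1(\R)$ and $t>0$, the set $\{\widetilde Mg>t\}$ is open and
\begin{equation}\label{weak}
|\{\widetilde Mg>t\}|\le 2\|g\|_1/t.
\end{equation}
Second, the area formula \cite[Section 3.3]{EG} states that, for Lipschitz $v:\R\to\R$ and measurable $G\subset\R$,
\begin{equation}\label{area}
\int_G|v'|=\int_\R\#\{x\in G:v(x)=\lambda\}\,d\lambda.
\end{equation}

Write $A_rg(x):=\frac1{2r}\int_{x-r}^{x+r}g$ for $r>0$, and $A_0g:=g$. Let $I$ be an open interval, possibly unbounded, and let $d_I(x):=\operatorname{dist}(x,\R\setminus I)$, with $d_\R\equiv\infty$. For $0<R\le\infty$ and $x\in\R$, set
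\[
M_{I,R}f(x):=\sup\big\{A_rf(x):r\in[0,\infty),\ r\le\min\{R,d_I(x)\}\big\},\qquad M_I:=M_{I,\infty}.
\]
Then $M_\R f=Mf$ and $f\le M_{I,R}f\le M_If\le Mf$. Also $M_If=f$ outside $I$, and $\|M_If_j-M_If\|_\infty\le\|f_j-f\|_\infty$. The function $r\mapsto A_rf(x)$ is continuous and nonnegative on $[0,\infty)$ and tends to $0$ at infinity, so the supremum is attained. We call any admissible radius that attains it \emph{optimal}.

\begin{lemma}\label{derivative}
Suppose that $u=M_{I,R}f$ is differentiable at $x$, and that $r>0$ is an optimal radius there. Then
\begin{equation}\label{slope}
f(x+r)\ge u(x)+ru'(x)\qquad\text{and}\qquad f(x-r)\ge u(x)-ru'(x).
\end{equation}
If $u=Mf$, then
\begin{equation}\label{luiro}
u'(x)=A_r(f')(x)\qquad\text{and}\qquad|u'(x)|\le\frac{\|f\|_1}{2r^2}.
\end{equation}
The identity in \eqref{luiro} also holds for an optimal radius $r=0$, provided that $f$ is differentiable at $x$.
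\end{lemma}

\begin{proof}
For $0\le h<r$, the radius $r-h$ is admissible at $x-h$. Hence
\[
\varphi(h):=2(r-h)\,u(x-h)-\int_{x-r}^{x+r-2h}f\ge0=\varphi(0).
\]
It follows that $0\le\varphi'(0)=2\big(f(x+r)-u(x)-ru'(x)\big)$. Reflection gives the second inequality in \eqref{slope}.

If $u=Mf$, then $\varphi(h)\ge0$ for negative $h$ as well, so both inequalities are equalities. Subtracting them gives the identity in \eqref{luiro}. Since $f\ge0$, they also give $r|u'(x)|\le u(x)\le\|f\|_1/(2r)$. Finally, if $r=0$ is optimal, then $u-f$ has a minimum at $x$, and so $u'(x)=f'(x)$.
\end{proof}

\begin{lemma}\label{pointwise}
Let $f_j\to f\ne0$ in $W^{1,1}(\R)$. Along a subsequence, $(Mf_j)'(x)\to(Mf)'(x)$ for almost every $x$ at which all these derivatives exist.
\end{lemma}

\begin{proof}
By \eqref{weak}, we can pass to a subsequence along which $\sup_{r\ge0}|A_r(f_j'-f')(x)|\to0$ for a.e.\ $x$. Fix such an $x$ at which $f$, $Mf$ and all $f_j$, $Mf_j$ are differentiable, and let $r_j$ be optimal for $Mf_j$ at $x$. By \eqref{luiro},
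\[
(Mf_j)'(x)-A_{r_j}(f')(x)\to0.
\]
Moreover $|A_{r_j}f(x)-Mf(x)|\le2\|f_j-f\|_\infty\to0$. As $Mf(x)>0$, the sequence $(r_j)$ is bounded, and each of its limit points $r$ is optimal for $Mf$ at $x$. Each such $r$ satisfies $A_r(f')(x)=(Mf)'(x)$, by \eqref{luiro}. The function $r\mapsto A_r(f')(x)$ is continuous on $[0,\infty)$, since $f$ is differentiable at $x$. Therefore $A_{r_j}(f')(x)\to(Mf)'(x)$.
\end{proof}

\section{The truncated maximal operators}\label{sec:trunc}

Fix an open interval $I$. Until Proposition \ref{local}, we assume that $0\le f\in C^1_c(\R)$. The letter $R$ now runs over the dyadic numbers $2^k$, $k\in\mathbb Z$, and we abbreviate
\[
u:=M_If,\qquad u_R:=M_{I,R}f.
\]
These functions vanish at infinity. They are Lipschitz, being suprema over $r$ of the $2\|f'\|_\infty$-Lipschitz functions $x\mapsto\frac12\int_{-1}^1f\big(x+s\min\{r,d_I(x)\}\big)\,ds$.

Call a level $\lambda>0$ \emph{regular} if each of the countably many functions $f,u,u_R$ has a nonzero derivative wherever it equals $\lambda$. Applying \eqref{area} to the set where the derivative vanishes or does not exist, we see that a.e.\ $\lambda>0$ is regular. Let $v$ be one of these functions and let $\lambda$ be regular. The set $\{v=\lambda\}$ is compact and discrete, hence finite. Thus $\{v\ge\lambda\}$ is a finite disjoint union of intervals $[p,q]$ with $v'(p)>0>v'(q)$, whose endpoints make up $\{v=\lambda\}$. If $N(v,\lambda)$ denotes the number of these intervals, then \eqref{area} gives
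\begin{equation}\label{count}
\|v'\|_1=2\int_0^\infty N(v,\lambda)\,d\lambda.
\end{equation}

\subsection{The valleys of $f$}
For $x\in I$, the depth of $f$ at scale $R$ is
\[
D_R(x):=\min\Big\{\max_{[x-R,x]\cap\overline I}f,\ \max_{[x,x+R]\cap\overline I}f\Big\}-f(x)\ge0.
\]

\begin{lemma}\label{valleys}
We have
\[
\sum_R\frac1R\int_ID_R\le\int_I|f'|.
\]
\end{lemma}

\begin{proof}
For a regular level $t$, let $\mathcal J_t$ be the family of bounded components of $\{f<t\}$ whose closures lie in $I$. No two of them share an endpoint, so
\[
2\,\#\mathcal J_t\le\#\{x\in I:f(x)=t\}.
\]
Suppose that $x\in I$ and $f(x)<t<f(x)+D_R(x)$. Then $f$ exceeds $t$ somewhere on each side of $x$ within $[x-R,x+R]\cap\overline I$. Hence $x$ lies in some $J\in\mathcal J_t$ with $J\subset[x-R,x+R]$. For a given interval $J$ of length $\ell$, the points $x\in J$ with $J\subset[x-R,x+R]$ form a set of measure
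\[
w_R(\ell):=\min\{\ell,(2R-\ell)_+\}.
\]
If $\rho$ is the dyadic number with $\rho<\ell\le2\rho$, then
\[
\sum_R\frac{w_R(\ell)}R=\frac{2\rho-\ell}{\rho}+\sum_{R\ge2\rho}\frac\ell R=2.
\]
By Tonelli's theorem and \eqref{area},
\[
\sum_R\frac1R\int_ID_R\le\int_0^\infty\sum_{J\in\mathcal J_t}\sum_R\frac{w_R(|J|)}R\,dt=\int_0^\infty2\,\#\mathcal J_t\,dt\le\int_I|f'|.\qedhere
\]
\end{proof}

\subsection{The peaks of $M_If$}
Let $G_R$ be the set of points $x\in I$ at which $u_R'(x)$ exists and
\[
|u_R'(x)|\le 2D_R(x)/R.
\]

\begin{lemma}\label{peaks}
For every regular level $\lambda$,
\[
N(u,\lambda)\le N(f,\lambda)+\sum_R\#\{x\in G_R:u_R(x)=\lambda\}.
\]
\end{lemma}

\begin{proof}
Since $f\le u$, at most $N(f,\lambda)$ components of $\{u\ge\lambda\}$ meet $\{f\ge\lambda\}$. Let $C$ be any other component, so that $f<\lambda$ on $C$. The components are disjoint, so it suffices to find a scale $R$ and a point $x\in C\cap G_R$ with $u_R(x)=\lambda$.

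As $R\to0$, $u_R$ converges uniformly to $f$. At any fixed point, $u_R$ equals $u$ once $R$ is large. Hence there is a smallest $R$ for which $\{u_R\ge\lambda\}$ meets $C$. Since $u_R\le u$, the interval $C$ contains a component $[p,q]$ of $\{u_R\ge\lambda\}$, and
\[
u_R(p)=u_R(q)=\lambda,\qquad m:=\min\{u_R'(p),-u_R'(q)\}>0.
\]
Let $r$ and $s$ be optimal radii for $u_R$ at $p$ and $q$, respectively. By minimality, $u_{R/2}<\lambda$ on $C$, and so $r,s\in(R/2,R]$. In particular $p,q\in I$, and the points $p+r$ and $q-s$ lie in $\overline I$. Now \eqref{slope} gives
\[
f(p+r)\ge\lambda+\frac{Rm}2\qquad\text{and}\qquad f(q-s)\ge\lambda+\frac{Rm}2.
\]
Because $f<\lambda$ on $[p,q]$, this forces $q-s<p<q<p+r$. Consequently, for both $x=p$ and $x=q$, we have $q-s\in[x-R,x]$ and $p+r\in[x,x+R]$, whence
\[
D_R(x)\ge\lambda+\frac{Rm}2-f(x)\ge\frac{Rm}2.
\]
An endpoint at which $|u_R'|=m$ therefore belongs to $G_R$.
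\end{proof}

\begin{proposition}\label{local}
For every nonnegative $f\in W^{1,1}(\R)$ and every open interval $I$, the function $M_If$ is continuous and differentiable a.e., and
\[
\int_I|(M_If)'|\le5\int_I|f'|.
\]
\end{proposition}

\begin{proof}
Suppose first that $f\in C_c^1(\R)$. Integrate Lemma \ref{peaks} in $\lambda$, using \eqref{count} and \eqref{area}. By the definition of $G_R$ and Lemma \ref{valleys}, the total variation of $M_If$ on $\R$ satisfies
\[
\operatorname{Var}(M_If)\le\|f'\|_1+2\sum_R\int_{G_R}|u_R'|\le\|f'\|_1+4\sum_R\frac1R\int_ID_R\le\|f'\|_1+4\int_I|f'|.
\]
A general $f$ is a limit in $W^{1,1}(\R)$ of nonnegative $C^1_c$ functions, whose maximal functions then converge uniformly. So $M_If$ is continuous and, by lower semicontinuity of the variation, $\operatorname{Var}(M_If)\le\|f'\|_1+4\int_I|f'|$ still holds. In particular $M_If$ is differentiable a.e.\ and $\|(M_If)'\|_1\le\operatorname{Var}(M_If)$. Since $M_If=f$ outside $I$, subtracting $\int_{\R\setminus I}|f'|$ finishes the proof.
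\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}
Proposition \ref{local} with $I=\R$ gives $\|(Mf)'\|_1\le5\|f'\|_1$, and hence continuity at $0$. Let $f_j\to f\ne0$ in $W^{1,1}(\R)$. It is enough to show that every such sequence has a subsequence along which $(Mf_j)'\to(Mf)'$ in $L^1(\R)$. By Lemma \ref{pointwise}, we may thus assume that $(Mf_j)'\to(Mf)'$ a.e.

Put $B:=\sup_j(\|f_j\|_1+\|f_j'\|_1)$. Fix $K>0$ and consider the open set
\begin{equation}\label{omega}
\Omega_j:=\{y:|y|>K\}\cup\{y:\widetilde M(f_j')(y)>K\}.
\end{equation}
Let $E_j\subset\Omega_j$ be the union, over the components $I$ of $\Omega_j$, of the sets $\{x\in I:Mf_j(x)=M_If_j(x)\}$. On each of these sets $Mf_j-M_If_j$ attains its minimum, so $(Mf_j)'=(M_If_j)'$ a.e.\ there. Summing Proposition \ref{local} over the components gives
\begin{equation}\label{inside}
\int_{E_j}|(Mf_j)'|\le5\int_{\Omega_j}|f_j'|.
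\end{equation}

Now let $x\notin E_j$ be a point at which $f_j$ and $Mf_j$ are differentiable, and let $r$ be optimal for $Mf_j$ at $x$. The interval $[x-r,x+r]$ is not contained in $\Omega_j$, since otherwise $x$ would belong to $E_j$. It therefore contains a point $y$ with $|y|\le K$ and $\widetilde M(f_j')(y)\le K$. The second condition gives $|A_r(f_j')(x)|\le K$; when $r=0$ this follows by letting positive radii tend to $0$. The first condition gives $r\ge|x|/2$ whenever $|x|>2K$. By \eqref{luiro}, we conclude that
\begin{equation}\label{outside}
|(Mf_j)'(x)|\le\Phi(x):=
\begin{cases}
K,&|x|\le2K,\\
2B/x^2,&|x|>2K,
\end{cases}
\qquad\text{for a.e. }x\notin E_j.
\end{equation}

The function $\Phi$ is integrable and does not depend on $j$. Dominated convergence, with majorant $\Phi+|(Mf)'|$, shows that $\int_{\R\setminus E_j}|(Mf_j)'-(Mf)'|\to0$. On $E_j$ we use \eqref{inside}. Writing $H:=5|f'|+|(Mf)'|\in L^1(\R)$, we get
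\[
\int_{E_j}|(Mf_j)'-(Mf)'|\le5\|f_j'-f'\|_1+\int_{\Omega_j}H.
\]
By \eqref{weak}, the set $\Omega_j\cap[-K,K]$ has measure at most $2B/K$. Hence
\[
\limsup_{j\to\infty}\|(Mf_j)'-(Mf)'\|_1\le\int_{\{|y|>K\}}H+\sup_{|S|\le2B/K}\int_SH.
\]
The right-hand side tends to $0$ as $K\to\infty$, which proves the continuity.

It remains to see that $Mf$ is locally absolutely continuous. Choose nonnegative $f_j\in C_c^1(\R)$ converging to $f$ in $W^{1,1}(\R)$. Each $Mf_j$ is Lipschitz, so $Mf_j(b)-Mf_j(a)=\int_a^b(Mf_j)'$ for all $a<b$. We know that $Mf_j\to Mf$ uniformly and that $(Mf_j)'\to(Mf)'$ in $L^1(\R)$, so the same identity holds for $Mf$. Thus $Mf$ is locally absolutely continuous, and $(Mf)'$ is its weak derivative.
\end{proof}

\end{document}
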